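\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dcap}{dcap}
\DeclareMathOperator{\hcap}{hcap}
\DeclareMathOperator{\hsiz}{hsiz}
\DeclareMathOperator{\crad}{crad}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\gve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Sharp area bounds for half-plane capacity\\ and conformal radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best constants in the comparison between the half-plane capacity of a hull and the area under its least $L$-Lipschitz majorant, for every $L\ge 3/2$. The lower constant is $1/\pi$. The upper constant is attained by a triangle, and this holds for all $L>0$. As consequences we obtain sharp estimates for the conformal radius, and better constants in the comparison of half-plane capacity with the area of a hyperbolic neighborhood.
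\end{abstract}

\section{Introduction and results}

By a \emph{hull} we mean a bounded subset $A$ of the upper half-plane $\bbH$ whose complement in $\bbH$ is a simply connected region. There is exactly one conformal map $g_A$ of this region onto $\bbH$ with an expansion
\[
   g_A(z)=z+\frac{\hcap(A)}{z}+O(|z|^{-2}) \qquad (z\to\infty),
\]
and the coefficient $\hcap(A)$ is the \emph{half-plane capacity}; see \cite{L}. Rohde and Wong \cite{RW}, and Lalley, Lawler and Narayanan \cite{LLN}, proved that it is comparable to the euclidean area $|N(A)|$ of the hyperbolic neighborhood of radius one of $A$. Equivalently, it is comparable to the area under the least $1$-Lipschitz function above $A$ \cite{RW}, and to the area $\hsiz(A)$ of the union of the discs centered in $A$ and tangent to $\bbR$ \cite{LLN}. The best explicit bounds that we know of are
\begin{equation}\label{I:old}
   \frac1{66}\le\frac{\hcap(A)}{\hsiz(A)}\le\frac7{2\pi}\approx1.11,
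   \qquad
   \frac1{100}\le\frac{\hcap(A)}{|N(A)|}\le\frac{20}{\pi(e-e^{-1})^2}\approx1.15;
\end{equation}
see \cite{LLN} and \cite[Section 8]{HHM}, where the problem of improving them is pointed out. Our aim is a form of the comparison in which both constants are optimal.

For $L>0$ and $z\in\bbH$, the \emph{$L$-tent} with apex $z$ is the triangle
\[
   T_L(z)=\{w\in\bbH\colon \Im w\le \Im z-L|\Re w-\Re z|\}.
\]
The union $\Lambda_L(A)=\bigcup_{z\in A}T_L(z)$ is the region under the least nonnegative $L$-Lipschitz function above $A$. Writing $L=\tan\pi\beta$ with $0<\beta<\frac12$, put
\[
   C(L)=\frac{2\pi\beta}{\sin(2\pi\beta)\,\Gamma(\frac12+\beta)^2\,\Gamma(1-\beta)^2}.
\]
For instance, $C(1)=\pi/(2\Gamma(\frac34)^4)\approx0.697$ and $C(\frac32)\approx0.926$.

\begin{thm}\label{T1}
For every hull $A$ and every $L\ge\frac32$,
\[
   \frac1\pi\,|\Lambda_L(A)|\le\hcap(A)\le C(L)\,|\Lambda_L(A)|,
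\]
and both constants are best possible. The upper bound holds for all $L>0$, with equality when $A$ is an $L$-tent.
\end{thm}

Thus in the area inequality $\pi\hcap(A)\ge|A|$, which says nothing about slits, one can replace $A$ at no cost by a larger set whose area is comparable to $\hcap(A)$. For $L<\frac32$ we obtain the lower bound with $\frac{2L}{3\pi}$ in place of $\frac1\pi$. The constant $\frac1\pi$ does require a restriction on $L$. Call a hull \emph{vertical} if it contains the segment $(\Re z,z]$ whenever it contains $z$. For these hulls we can find the exact restriction.

\begin{thm}\label{T2}
The inequality $\pi\hcap(A)\ge|\Lambda_L(A)|$ holds for all vertical hulls $A$ if and only if $L\ge\frac4\pi\log2\approx0.882$.
\end{thm}

Theorem \ref{T1} improves each of the four constants in (\ref{I:old}) by a factor of more than three.

\begin{cor}\label{Cor}
For every nonempty hull $A$,
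\[
   \frac1{16}\le\frac{\hcap(A)}{\hsiz(A)}\le0.35,
   \qquad
   \frac1{25}\le\frac{\hcap(A)}{|N(A)|}\le0.27 .
\]
\end{cor}

We turn to the conformal radius $\crad(D,0)$ of a simply connected domain $D\ne\bbC$ containing $0$. Here the sides of the tents become logarithmic spirals, and we set
\[
   \rho_L(\theta)=\inf\{re^{L|\theta-\alpha|}\colon r>0,\ \alpha\in\bbR,\ re^{i\alpha}\notin D\}.
\]
If $D=\bbD\setminus B$ is contained in the unit disc, we write $\dcap(B)=-\log\crad(D,0)$, as in \cite{RW}. The next theorem is a sharp counterpart of \cite[Theorem 1.2]{RW}. It does not need the assumption $B\subset\{|z|>\frac12\}$ made there.

\begin{thm}\label{T3}
\textnormal{(a)} If $L\ge\frac32$, or if $D$ is starlike and $L\ge\frac4\pi\log 2$, then
\[
   \log\crad(D,0)\le\frac1{2\pi}\int_0^{2\pi}\log\rho_L(\theta)\,d\theta .
\]
Equality holds for discs centered at $0$, and also for the Koebe domain when $L=\frac4\pi\log2$.

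\textnormal{(b)} If $D=\bbD\setminus B$ and $L>0$, then
\[
   \dcap(B)\le\frac{C(L)}2\int_0^{2\pi}\log\frac1{\rho_L(\theta)}\,d\theta,
\]
and the constant is best possible.
\end{thm}

We have not found the least $L_*$ such that $\pi\hcap(A)\ge|\Lambda_{L_*}(A)|$ for all hulls. Our results give $\frac4\pi\log2\le L_*\le\frac32$. In particular, for $L=1$ we have the sharp upper constant for all hulls, but the sharp lower constant only for vertical ones. The constants in Corollary \ref{Cor} are not optimal.

\begin{remark}
The upper bound rests on Choquet's inequality, which is applied to a pair of rectangles in \cite{LLN}. With tents nothing is lost in the constant, because two tents meet in a tent. The lower bound starts from the known expression of $\hcap$ as a Dirichlet integral; see \cite{KK} for vertical slits, and \cite{BT}. It then uses the length-area method, in the form going back to Jenkins in which the set must intercept the flow lines of a model map. Bertola and Tovbis \cite{BT} use that idea to minimize the same integral among sets containing prescribed points. We use a separate model for each valley of the Lipschitz majorant. Lower bounds of a different kind, by symmetrization, are given in \cite{D} and \cite{DV}. The limiting case $L=\infty$ of Theorem~\ref{T3}(a) is a classical length-area estimate; compare the radial averaging of Marcus \cite{M}.
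\end{remark}

\section{Proofs}

Throughout, $z=x+iy$. For a hull $A$ let $v=\Im g_A$ on $\Omega=\bbH\setminus A$ and $v=0$ on $A\cup\bbR$, and let $u=u_A=y-v$. These functions are continuous on $\overline\bbH$. The function $u$ is bounded, harmonic in $\Omega$, and equal to $y$ on $A\cup\bbR$. Since $\hcap(A)=\lim_{y\to\infty}y\,u(iy)$, the Poisson formula gives
\begin{equation}\label{E:line}
   \pi\hcap(A)=\int_{\bbR}u_A(x+ih)\,dx\qquad\text{if } A\subset\{y\le h\}.
\end{equation}
Half-plane capacity is monotone, invariant under real translations, and homogeneous of degree two. It satisfies Choquet's inequality
\begin{equation}\label{I:Choquet}
   m(A\cup A')+m(A\cap A')\le m(A)+m(A')
\end{equation}
with $m=\hcap$, whenever the four sets are hulls. See \cite[(3.10)]{L}; the reason is that $u_{A\cup A'}+u_{A\cap A'}\le u_A+u_{A'}$ by the maximum principle. Finally, $\Lambda_L(A)=\{0<y\le\lambda(x)\}$, where
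\[
   \lambda(x)=\lambda_L(x)=\max_{w\in A\cup\bbR}\bigl(\Im w-L|x-\Re w|\bigr)
\]
is $L$-Lipschitz and has compact support.

All our upper estimates come from the following observation.

\begin{prop}\label{P:tents}
Let $m$ be a monotone function on hulls with $m(\emptyset)=0$. Suppose that \textnormal{(\ref{I:Choquet})} holds for finite unions of $L$-tents, and that $m(T)=\kappa|T|$ for every $L$-tent $T$. Then $m(A)\le\kappa|\Lambda_L(A)|$ for every hull $A$.
\end{prop}

\begin{proof}
Consider tents $T_1,\dots,T_n$, none contained in another, numbered so that the left endpoints of their bases increase. Then the right endpoints increase too. Hence $U_k=T_1\cup\dots\cup T_k$ satisfies $U_{k-1}\cap T_k=T_{k-1}\cap T_k$, and this set is a tent or is empty. By (\ref{I:Choquet}),
\[
   m(U_k)-m(U_{k-1})\le\kappa|T_k|-\kappa|U_{k-1}\cap T_k|=\kappa|U_k|-\kappa|U_{k-1}|.
\]
So $m(U)\le\kappa|U|$ for every finite union $U$ of tents.

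Given $A$, choose $R$ so that $\lambda$ vanishes outside $[-R,R]$. Let $U$ be the union of the tents with apexes $x+i(\lambda(x)+L\gve)$, where $x\in\gve\mathbb Z$ and $|x|\le R+\gve$. Then $\Lambda_L(A)\subset U\subset\{y\le\lambda(x)+L\gve\}$ and $|U|=|\Lambda_L(A)|+O(\gve)$. Now use monotonicity and let $\gve\to0$.
\end{proof}

For the lower bounds we need the Dirichlet integral formula, whose short proof we include. The integral of $|\nabla v|^2=|g_A'|^2$ over a bounded part of $\Omega$ is the area of a bounded set. Approximation by the locally Lipschitz functions $(v-\gve)^+$ therefore shows that $v\in W^{1,2}$ on bounded open subsets of $\bbH$, with $\nabla v=0$ almost everywhere on $A$.

\begin{prop}\label{P:Dirichlet}
For every hull $A$, we have $\pi\hcap(A)=\int_\bbH|\nabla u|^2$.
\end{prop}

\begin{proof}
Put $c=\hcap(A)$. At $z=Re^{i\theta}$ we have $v=(R-c/R)\sin\theta+O(R^{-2})$ and $v_r=(1+c/R^2)\sin\theta+O(R^{-3})$. Integrating over the half-disc of radius $R$,
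\begin{align*}
   \int v_y&=\int_0^\pi v\sin\theta\,R\,d\theta=\frac\pi2(R^2-c)+o(1),\\
   \int|\nabla v|^2&=\int_0^\pi v\,v_r\,R\,d\theta=\frac\pi2R^2+o(1).
\end{align*}
It remains to use
\begin{equation}\label{E:expand}
   |\nabla u|^2=1-2v_y+|\nabla v|^2
\end{equation}
and to let $R\to\infty$.
\end{proof}

We now divide this integral among the valleys of $\lambda$. Let $\cL$ be the graph of $\lambda$; everything above $\cL$ belongs to $\Omega$. A \emph{gap} is a component $I=(x_1,x_2)$ of the bounded open set $\{x\colon x+i\lambda(x)\in\Omega\}$. The points $z_k=x_k+iy_k$ of $\cL$ over its endpoints lie in $A\cup\bbR$, and
\begin{equation}\label{E:V}
   \lambda(x)=\max\{y_1-L(x-x_1),\ y_2-L(x_2-x)\}\qquad(x\in I).
\end{equation}
Indeed, ``$\ge$'' is clear. If $w\in A\cup\bbR$ attains the maximum defining $\lambda(x)$, then $w\in\cL$ by the Lipschitz condition, so $\Re w\notin I$. If, say, $\Re w\le x_1$, then $y_1\ge\Im w-L(x_1-\Re w)=\lambda(x)+L(x-x_1)$. This proves (\ref{E:V}).

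Let $\cL_I$ be the part of $\cL$ over $I$, and let $S_I=\{x\in I,\ y>\lambda(x)\}$. The points immediately below $\cL_I$ belong to a single component $P_I$ of $\Omega\cap\{y<\lambda(x)\}$. We call it the \emph{pocket} of $I$. It is bounded, but it need not lie over $I$.

\emph{Different gaps have different pockets.} For suppose that $P_I=P_{I'}$ with $I\ne I'$. Join a point of $\cL_I$ to a point of $\cL_{I'}$ by one arc through $P_I$ and by another above $\cL$. The resulting Jordan curve lies in $\Omega$ and surrounds the part of $\cL$ between the two points. That part contains a point of $A\cup\bbR$, which is impossible because $\Omega$ is simply connected.

Integrating (\ref{E:expand}) over $\Lambda=\Lambda_L(A)$ gives
\[
   \int_\Lambda|\nabla u|^2=|\Lambda|-2\int_\bbR v(x+i\lambda(x))\,dx+\int_\Lambda|\nabla v|^2 .
\]
The pockets are disjoint, and $v(x+i\lambda(x))=0$ outside the gaps. Proposition~\ref{P:Dirichlet} therefore yields
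\begin{equation}\label{I:sum}
   \pi\hcap(A)-|\Lambda_L(A)|\ge\sum_I e_I,
\end{equation}
where
\[
   e_I=\int_{S_I}|\nabla u|^2+\int_{P_I}|\nabla v|^2-2\int_I v(x+i\lambda(x))\,dx .
\]
We shall show that every $e_I$ is nonnegative.

Fix a gap, and write
\[
   d=x_2-x_1,\qquad \delta=\frac{\pi(y_2-y_1)}d,\qquad M=\pi L,
\]
so that $|\delta|\le M$. For $0\le\gamma\le1$, let $G_\gamma$ be the complement in $\bbC$ of the two closed sectors
\[
   \{z_1+ite^{i\theta}\}\quad\text{and}\quad\{z_2+ite^{-i\theta}\},\qquad t\ge0,\quad 0\le\theta\le(1-\gamma)\pi .
\]
Thus $G_0$ is a vertical strip, and $G_1$ is the plane with two vertical slits. The domain $G_\gamma$ has a channel of width $d$ going upward between two vertical \emph{inner sides}. We call its other two sides the \emph{outer sides}. Define
\[
   J_\gamma(r)=\int_0^1\bigl[(1-s)^\gamma(1+rs)^\gamma-1\bigr]\frac{ds}s
\]
and
\[
   F_\gamma(\sigma)=\frac{J_\gamma(e^\sigma)+J_\gamma(e^{-\sigma})}2+\log\cosh\frac\sigma2-\log2 .
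\]

\begin{prop}\label{P:model}
There is a unique real $\sigma$ with
\begin{equation}\label{E:sigma}
   \delta=\sigma+J_\gamma(e^\sigma)-J_\gamma(e^{-\sigma}).
\end{equation}
There is a conformal map $\Psi$ of $G_\gamma$ onto the half-strip $\{0<\Re w<d,\ \Im w>0\}$ that takes the inner sides to the vertical sides and satisfies
\begin{equation}\label{E:ell}
   \Psi(z)=z-x_1-i\ell+o(1),\qquad \ell=\frac{y_1+y_2}2+\frac d\pi F_\gamma(\sigma),
\end{equation}
uniformly as $y\to+\infty$ in the channel.
\end{prop}

\begin{proof}
Let $\varphi\colon\bbH\to G_\gamma$ be conformal, taking $0$ to the upper end of the channel and $\infty$ to the other vertex at infinity. Then $z_1=\varphi(a)$ and $z_2=\varphi(-b)$ with $a,b>0$. After a dilation, $a=e^{\sigma/2}$ and $b=e^{-\sigma/2}$ for some real $\sigma$. The interior angles at $z_1$ and $z_2$ are $(1+\gamma)\pi$, so the Schwarz--Christoffel formula reads
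\[
   \varphi'(\zeta)=-\frac{id}{\pi\zeta}\Bigl(1-\frac\zeta a\Bigr)^\gamma\Bigl(1+\frac\zeta b\Bigr)^\gamma .
\]
Hence $\varphi(\zeta)=-\frac{id}\pi\log\zeta+x_1+iq+o(1)$ as $\zeta\to0$, with $q$ real. Integrating along $(0,a)$ and along $(-b,0)$, we find
\[
   q=y_1+\frac d\pi\Bigl(\frac\sigma2+J_\gamma(e^\sigma)\Bigr)
    =y_2+\frac d\pi\Bigl(-\frac\sigma2+J_\gamma(e^{-\sigma})\Bigr).
\]
This gives (\ref{E:sigma}), whose right side is strictly increasing in $\sigma$.

Let $k$ map $\bbC\setminus((-\infty,-b]\cup[a,\infty))$ conformally onto $\bbD$, with $k(0)=0$ and $k'(0)>0$. The map $\zeta\mapsto\zeta/(1+\zeta/b)$ takes this domain to $\bbC\setminus[\frac{ab}{a+b},\infty)$, so
\[
   k'(0)=\frac{a+b}{4ab}=\frac12\cosh\frac\sigma2 .
\]
Since $k$ takes $\bbH$ onto the upper half-disc, $\Psi=-\frac{id}\pi\log(k\circ\varphi^{-1})$ has the required mapping properties, with $\ell=q+\frac d\pi\log k'(0)$. Averaging the two expressions for $q$ gives (\ref{E:ell}).
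\end{proof}

\begin{prop}\label{P:gap}
Suppose either that $L=\frac32$ and $\gamma\in\{\frac56,1\}$, or that $A$ is vertical and $\gamma=0$. Then, with $\sigma$ as in \textnormal{(\ref{E:sigma})},
\[
   e_I\ge\frac{d^2}\pi\,\Phi_\gamma(\delta),\qquad\text{where}\quad
   \Phi_\gamma(\delta)=F_\gamma(\sigma)+\frac{M^2-\delta^2}{4M}.
\]
\end{prop}

\begin{proof}
Consider the open set $X=S_I\cup\cL_I\cup P_I\subset\Omega$. In the first case, the outer sides are vertical or have slope $\pm\sqrt3$, and $\sqrt3>L$. So the two sectors lie strictly above $\cL$, except for their vertices. In the second case, the segments $[x_k,z_k]$ lie in $A\cup\bbR$ and confine $P_I$ to the strip over $I$. In both cases $X\subset G_\gamma$.

Moreover, $\partial X\cap G_\gamma\subset A\cup\bbR$. Indeed, a point of $\partial X\cap G_\gamma$ lies in $\partial P_I\setminus\cL_I$. If it belonged to $\Omega$, it would lie on $\cL_{I'}$ for another gap $I'$, and we would have $P_I=P_{I'}$.

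For $0<\xi<d$, consider the curve $c_\xi(\eta)=\Psi^{-1}(\xi+i\eta)$, $\eta>0$. It lies in $S_I$ for large $\eta$, uniformly in $\xi$. Let $(\eta_0,\infty)$ be the maximal unbounded interval on which it stays in $X$. We claim that
\begin{equation}\label{E:zero}
   v(c_\xi(\eta))\to0\qquad\text{as }\eta\downarrow\eta_0 .
\end{equation}
If $\eta_0>0$, this follows from the previous paragraph. Suppose that $\eta_0=0$. Because $P_I$ is bounded, the curve cannot tend to the second vertex at infinity, so it lands on an outer side, at a point other than $z_1$ and $z_2$. In the first case this is impossible: near such a point the curve would be above $\cL$ and outside $S_I$, hence outside $X$. In the second case the landing point lies on a segment $[x_k,z_k]$, where $v=0$. This proves (\ref{E:zero}).

By (\ref{E:zero}) and the inequality $t^2\ge2t-1$, we have for large $R$
\[
   \int_{\eta_0}^R\Bigl(\frac{\partial}{\partial\eta}v(c_\xi(\eta))\Bigr)^2d\eta\ge2v(c_\xi(R))-R .
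\]
Integrate in $\xi$ and use the conformal invariance of the Dirichlet integral:
\[
   \int_{X\cap\{\Im\Psi<R\}}|\nabla v|^2\ge2\int_0^d v(c_\xi(R))\,d\xi-Rd .
\]
Put $Y=R+\ell$. By (\ref{E:ell}), $c_\xi(R)=x_1+\xi+iY+o(1)$ uniformly in $\xi$, and $\nabla v$ is bounded near infinity. Therefore
\[
   \int_{X\cap\{y<Y\}}|\nabla v|^2-2\int_Iv(x+iY)\,dx\ge-(Y-\ell)d+o(1).
\]
On the other hand, integrating (\ref{E:expand}) over $S_I\cap\{y<Y\}$ shows that
\[
   e_I=\lim_{Y\to\infty}\Bigl[\int_I(Y-\lambda)\,dx+\int_{X\cap\{y<Y\}}|\nabla v|^2-2\int_Iv(x+iY)\,dx\Bigr].
\]
Hence $e_I\ge\ell d-\int_I\lambda\,dx$. Finally, (\ref{E:V}) gives
\[
   \int_I\lambda\,dx=\frac{y_1+y_2}2\,d-\frac{L^2d^2-(y_2-y_1)^2}{4L}
   =\frac{y_1+y_2}2\,d-\frac{d^2}\pi\cdot\frac{M^2-\delta^2}{4M},
\]
and the proposition follows from the value of $\ell$.
\end{proof}

What remains is calculus.

\begin{prop}\label{P:calculus}
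\textnormal{(a)} If $M=4\log2$, then $\Phi_0(\delta)\ge0$ for $|\delta|\le M$.

\textnormal{(b)} If $M=\frac{3\pi}2$, then $\Phi_{5/6}(\delta)>0$ for $|\delta|\le0.8$, and $\Phi_1(\delta)>0$ for $0.8\le|\delta|\le M$.
\end{prop}

\begin{proof}
Each $\Phi_\gamma$ is even, so we take $\delta\ge0$, and then $\sigma\ge0$. We use twice the following fact: if $\Phi'$ is concave on $[0,\infty)$ and $\Phi'(0)=0$, then the minimum of $\Phi$ over a compact subinterval is attained at an endpoint. This holds because $\Phi'(\delta)/\delta$ is nonincreasing.

For $\gamma=0$ we have $J_0=0$ and $\delta=\sigma$. With $M=4\log 2$,
\[
   \Phi_0(\delta)=\log\cosh\frac\delta2-\frac{\delta^2}{4M}.
\]
The derivative is concave, $\Phi_0(0)=0$, and $\Phi_0(M)=\log\frac{17}{16}>0$. This proves (a).

Now let $M=\frac{3\pi}2$. Since $(1+rs)(1+s/r)\ge(1+s)^2$, the inequality between arithmetic and geometric means gives $J_\gamma(r)+J_\gamma(1/r)\ge2J_\gamma(1)$. Thus $F_\gamma\ge J_\gamma(1)-\log2$. The function
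\[
   -2J_\gamma(1)=\int_0^1\frac{1-t^\gamma}{1-t}\,dt=\sum_{n=1}^\infty\Bigl(\frac1n-\frac1{n+\gamma}\Bigr)
\]
is concave in $\gamma$, and has value $1$ and derivative $\frac{\pi^2}6-1$ at $\gamma=1$. Therefore
\[
   F_{5/6}\ge-\frac12+\frac1{12}\Bigl(\frac{\pi^2}6-1\Bigr)-\log2>-1.140 .
\]
For $\delta\le0.8$ we have $(M^2-\delta^2)/(4M)>1.144$, and so $\Phi_{5/6}(\delta)>0$.

For $\gamma=1$ we have $J_1(r)=\frac r2-1$, so that
\[
   \delta=\sigma+\sinh\sigma,\qquad F_1=\frac12\cosh\sigma-1+\log\cosh\frac\sigma2-\log2 .
\]
With $\tau=\tanh\frac\sigma2$, differentiation gives
\[
   \frac{dF_1}{d\delta}=\frac{\tau(3-\tau^2)}4,\qquad
   \frac{d\tau}{d\delta}=\frac{(1-\tau^2)^2}4,\qquad
   \frac{d^2F_1}{d\delta^2}=\frac3{16}(1-\tau^2)^3 .
\]
The last expression decreases, so $\Phi_1'$ is concave. It suffices to check the endpoints of one interval containing $[0.8,M]$:
\[
\begin{array}{c|c|c|c}
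   \sigma&\delta&F_1&(M^2-\delta^2)/(4M)\\ \hline
   0.39&0.789\ldots&>-1.136&>1.144\\
   1.8&4.742\ldots&>0.22&>-0.02
\end{array}
\]
Here $M=4.712\ldots$, and $\Phi_1>0$ in both rows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $L=\frac32$, Propositions \ref{P:gap} and \ref{P:calculus}(b) show that $e_I\ge0$ for every gap, and (\ref{I:sum}) gives the lower bound. It persists for larger $L$ because $\Lambda_L(A)$ decreases with $L$.

To see that it is sharp, let $A$ be the half-ellipse $\{z\in\bbH\colon x^2/a^2+y^2\le1\}$ with $a>1$. Then $g_A^{-1}(w)=(aw+\sqrt{w^2-(a+1)^2})/(a+1)$, so $\hcap(A)=\frac{a+1}2$. Since $|\Lambda_L(A)|\ge|A|=\frac{\pi a}2$, letting $a\to\infty$ rules out any constant larger than $\frac1\pi$.

For the upper bound, let $L=\tan\pi\beta>0$. The Schwarz--Christoffel map with
\[
   f'(w)=(1-w^{-2})^{-\beta},\qquad f(w)=w-\frac\beta w+\cdots
\]
takes $\bbH$ onto the complement of an $L$-tent $T$. Thus $\hcap(T)=\beta$. The two equal sides of $T$ have length
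\[
   p=\int_0^1t^{2\beta}(1-t^2)^{-\beta}\,dt=\frac{\Gamma(\frac12+\beta)\,\Gamma(1-\beta)}{\sqrt\pi},
\]
and $|T|=\frac12p^2\sin2\pi\beta$. So $\hcap(T)=C(L)|T|$ for this tent, and by scaling for every $L$-tent. Now apply Proposition \ref{P:tents} with $m=\hcap$.
\end{proof}

Proposition \ref{P:tents} also compares areas with each other. Suppose that to each $z\in\bbH$ we attach a disc or triangle $E_z$, compatibly with real translations and dilations. Then $m(A)=|\bigcup_{z\in A}E_z|$ is monotone and satisfies (\ref{I:Choquet}), and $m(T)/|T|$ is the same for all $\frac32$-tents $T$. For example, $E_z=T_L(z)$ with $L<\frac32$ gives
\[
   |\Lambda_L(A)|\le\frac3{2L}\,|\Lambda_{3/2}(A)|\le\frac{3\pi}{2L}\hcap(A),
\]
which is the bound mentioned after Theorem \ref{T1}.

\begin{proof}[Proof of Corollary \ref{Cor}]
Let $E_z$ be the disc with center $x+icy$ and radius $sy$, where $c\ge s>0$. Then $m(A)=\hsiz(A)$ for $c=s=1$, and $m(A)=|N(A)|$ for $c=\cosh1$, $s=\sinh1$.

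Let $T=T_{3/2}(i)$, whose base is $[-b,b]$ and whose area is $b=\frac23$. Every $E_z$ with $z\in T$ lies in the convex hull of $E_i\cup\{-b,b\}$. Cutting this convex hull from the center of $E_i$ into three triangles and a sector, we get
\begin{equation}\label{I:convex}
   m(T)\le bc+st+s^2\Bigl(\pi-\arctan\frac bc-\arctan\frac ts\Bigr),\qquad t=\sqrt{b^2+c^2-s^2}.
\end{equation}
The right side is less than $3.30$ in the first case and less than $5.12$ in the second. By Proposition \ref{P:tents} and Theorem \ref{T1}, $m(A)\le\frac{3\pi}2m(T)\hcap(A)$. Hence $\hsiz(A)\le15.6\hcap(A)$ and $|N(A)|\le24.2\hcap(A)$.

In the other direction, a vertical line at distance $a<sy$ from $z$ meets $E_z$ in a chord of length $2\sqrt{s^2y^2-a^2}\ge2s(y-a/s)$. So each vertical section of $\bigcup_{z\in A}E_z$ is at least $2s$ times as long as that of $\Lambda_{1/s}(A)$. By Theorem \ref{T1},
\begin{equation}\label{I:chord}
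   \hcap(A)\le\frac{C(1/s)}{2s}\,m(A).
\end{equation}
The constant is $0.348\ldots$ for $s=1$ and $0.268\ldots$ for $s=\sinh1$.
\end{proof}

\begin{remark}
With $c=\cosh r$ and $s=\sinh r$, the same proof applies to the hyperbolic neighborhood $N_r(A)$ of radius $r$, and it is asymptotically sharp in two regimes:
\[
   \inf_A\frac{\hcap(A)}{|N_r(A)|}\to\frac1\pi\quad(r\to0),\qquad
   \sup_A\frac{\hcap(A)}{|N_r(A)|}\sim\frac{e^{-r}}\pi\quad(r\to\infty).
\]
The first follows from (\ref{I:convex}), whose right side tends to $b$, and from the half-ellipses. The second follows from (\ref{I:chord}), since $C(0+)=\frac1\pi$, and from the rectangles $A=[0,n]\times(0,1]$, for which $\pi\hcap(A)\ge n$ and $|N_r(A)|\le e^r(n+2\sinh r)$.
\end{remark}

To pass to the disc, we use the covering $z\mapsto e^{iz}$ and take many periods.

\begin{prop}\label{P:transfer}
Let $D=\bbD\setminus B$ be a simply connected domain containing $0$, and let $L>0$. There are hulls $A_n$, vertical if $D$ is starlike, such that as $n\to\infty$
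\[
   \frac{\hcap(A_n)}n\to2\dcap(B),\qquad
   \frac{|\Lambda_L(A_n)|}n\to\int_0^{2\pi}\log\frac1{\rho_L(\theta)}\,d\theta .
\]
\end{prop}

\begin{proof}
The set $\widetilde B=\{z\in\bbH\colon e^{iz}\in B\}$ is $2\pi$-periodic, and lies in $\{y\le h-1\}$ for some $h>1$. Its complement in $\bbH$ is the universal cover of $D\setminus\{0\}$, and so is a simply connected region. Let $K_n$ consist of $\widetilde B\cap\{0\le x\le2\pi n\}$ and the two vertical sides of the rectangle $Q_n=[0,2\pi n]\times(0,h]$. Then $K_n\cup\bbR$ is connected. Otherwise a compact piece of it inside $Q_n$ would be separated from the rest of $\widetilde B\cup\bbR$, contrary to simple connectivity. Adding to $K_n$ the bounded components of $\bbH\setminus K_n$ therefore gives a hull $A_n\subset Q_n$. If $D$ is starlike, then $A_n=K_n$ is vertical.

Each added point lies below a point of $K_n$, so $\Lambda_L(A_n)=\Lambda_L(K_n)$. The majorant $\lambda$ of $A_n$ is at most $h$. It equals $-\log\rho_L$ on $[h/L,\,2\pi n-h/L]$ and vanishes outside $[-h/L,\,2\pi n+h/L]$. This gives the second limit.

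Let $\mathcal G$ be the Green function of $D$ with pole at $0$, extended by zero, and put $U(z)=y-\mathcal G(e^{iz})$. By the mean value property,
\begin{equation}\label{E:mean}
   \int_{-\pi}^{\pi}U(x+iy)\,dx=2\pi\dcap(B)
\end{equation}
on every horizontal line lying above $\widetilde B$. Both $U$ and $u_n=u_{A_n}$ take values in $[0,h]$. In the half-strip $\{0<x<2\pi n,\ y\ge0\}$ they agree on $\widetilde B\cup\bbR$ and are harmonic elsewhere. So in this half-strip the maximum principle gives
\[
   |u_n(z)-U(z)|\le\frac{2h}\pi\bigl(\arg z+\pi-\arg(z-2\pi n)\bigr).
\]
If $2\pi n\ge h$, the interval $[0,2\pi n]$ subtends an angle of at least $\frac\pi4$ at every point of $Q_n$. Hence in all of $\bbH$,
\[
   u_n(z)\le\frac{4h}\pi\bigl(\arg(z-2\pi n)-\arg z\bigr).
\]
On the line $y=h$, integrate the first bound over $0<x<2\pi n$ and the second over the remaining $x$. Both integrals are $O(\log n)$. By (\ref{E:line}) and (\ref{E:mean}), $\pi\hcap(A_n)=2\pi n\dcap(B)+O(\log n)$.
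\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
For vertical hulls and $L=\frac4\pi\log2$, the inequality $\pi\hcap(A)\ge|\Lambda_L(A)|$ follows from (\ref{I:sum}) and Propositions \ref{P:gap} and \ref{P:calculus}(a). It then holds for all larger $L$. This is the ``if'' part of Theorem \ref{T2}.

Apply this inequality and Theorem \ref{T1} to the hulls $A_n$ of Proposition \ref{P:transfer}. We obtain both inequalities of Theorem \ref{T3} for $D\subset\bbD$, and by scaling we obtain (a) for bounded $D$. For general $D$, apply (a) to the component $D_R$ of $D\cap\{|z|<R\}$ that contains $0$. Its function $\rho_L$ is at most that of $D$, and $\crad(D_R,0)\to\crad(D,0)$ as $R\to\infty$.

Equality in (a) for discs is clear. The Koebe domain $\bbC\setminus[\frac14,\infty)$ has conformal radius $1$, and $\log\rho_L(\theta)=L|\theta|-\log4$ for $|\theta|\le\pi$. For this domain (a) reads
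\[
   0\le\frac{\pi L}2-\log4 .
\]
This is an equality for $L=\frac4\pi\log2$, and is false for smaller $L$. But for any given $L$, the preceding paragraph derives (a) for starlike domains from the inequality of Theorem \ref{T2}. This proves the ``only if'' part of Theorem \ref{T2}.

Finally, let $T=T_L(i)$, and let $B$ be the image of $\gve T$ under $z\mapsto e^{iz}$. For small $\gve$, the integral in (b) equals $\gve^2|T|$. The maximum principle gives $U\ge u_{\gve T}$, so by (\ref{E:mean}) and (\ref{E:line}),
\[
   2\pi\dcap(B)\ge\gve^2\int_{-\pi/\gve}^{\pi/\gve}u_T(x+2i)\,dx=(\pi+o(1))\,C(L)\,\gve^2|T|
\]
as $\gve\to0$. Hence the constant in (b) cannot be lowered.
\end{proof}

\end{document}
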